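\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\GG}{\mathfrak G}
\newcommand{\HH}{\mathfrak H}
\newcommand{\TT}{\mathfrak T}
\newcommand{\NN}{\mathfrak N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\bN}{\mathbf N}
\newcommand{\bU}{\mathbf U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kb}{\overline k}
\newcommand{\Rb}{\overline R}
\newcommand{\Fb}{\overline F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Gal}{\operatorname{Gal}}
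\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\simlgr}{\stackrel{\sim}{\longrightarrow}}

\begin{document}

\title[Torsors over Laurent polynomial rings]{A short proof of the classification of torsors over Laurent polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R_n=k[t_1^{\pm1},\dots,t_n^{\pm1}]$, where $k$ is a field of characteristic zero. Chernousov, Gille and Pianzola proved that toral torsors over $R_n$, unramified torsors over its fraction field, and torsors over $k((t_1))\cdots((t_n))$ have the same classification. We give a short proof of their theorem, including the acyclicity theorem on which it was based. A computation with block matrices replaces Bruhat--Tits theory, and a change of variable replaces the classification of torsors over the punctured affine line.
\end{abstract}

\maketitle

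{\small \tableofcontents}

\section{Introduction}

A torsor under a smooth group scheme is locally trivial for the \'etale topology, but seldom for the Zariski topology. The classification of torsors over a given base therefore falls into two parts. One looks first for a list of models such that each torsor is Zariski locally isomorphic to exactly one of them, and then studies the Zariski forms of each model.

For the ring $R_n=k[t_1^{\pm1},\dots,t_n^{\pm1}]$ over a field $k$ of characteristic $0$, the models come from infinite dimensional Lie theory. Multiloop Lie algebras are twisted forms over $R_n$ of finite dimensional simple Lie algebras, given by Galois cocycles whose values do not involve the variables $t_i$. Torsors defined by such cocycles are called {\it loop torsors}. Gille and Pianzola \cite{GP} identified them with the {\it toral} torsors, that is, the $\GG$--torsors $E$ whose twisted group ${}^E\GG$ has a maximal torus. Chernousov, Gille and Pianzola then showed that these are the required models.

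\begin{theorem}[{\cite[th.~1.1]{CGP3}}]\label{main1}
For a reductive $R_n$--group scheme $\GG$, twisting induces a bijection
$$
\bigsqcup_{[E]\in H^1_{toral}(R_n,\GG)} H^1_{Zar}(R_n,{}^E\GG)\ \simlgr\ H^1(R_n,\GG).
$$
\end{theorem}

They derive this from the following statement, which is their main theorem and the subject of this paper. Put $K_n=k(t_1,\dots,t_n)$ and $F_n=k((t_1))\cdots((t_n))$. A class over $K_n$ is {\it unramified} if it extends to the local ring of $R_n$ at every prime of height one.

\begin{theorem}[{\cite[th.~1.2]{CGP3}}]\label{main}
Suppose that the $R_n$--group scheme $\GG$ is of one of the following two kinds:

\smallskip

{\rm (i)} a reductive group scheme having a maximal torus;

\smallskip

{\rm (ii)} the twist ${}^E(\bG\times_kR_n)$ of a linear algebraic $k$--group $\bG$ by a loop torsor $E$ under $\bG\times_k R_n$.

\smallskip

\noindent Then base change gives bijections
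$$
H^1_{toral}(R_n,\GG)\simlgr H^1(K_n,\GG)_{R_n-unr}\simlgr H^1(F_n,\GG).
$$
\end{theorem}

In (ii) the group $\bG$ need be neither connected nor reductive. We shall not use that $E$ is a loop torsor, and we shall see at the end that the maximal torus in (i) can be dispensed with.

The proof in \cite{CGP3} is an induction on $n$ which rests on two substantial results. The first is the Acyclicity Theorem, namely the bijectivity of the composite map (\cite[th.~8.1]{GP} and \cite[th.~14.1]{CGP2}). It was proved by means of Bruhat--Tits buildings and a reduction to irreducible torsors. Buildings are also used in Gille's later treatment of tame loop torsors \cite{G}. The second result starts the induction: all torsors over $R_1$ are toral (see \cite{CGP1}, and \cite{RRR} for a recent approach to $\mathrm{PGL}_2$--torsors over $R_1$ through products of trees).

We assume neither of these, nor the equivalence between loop and toral torsors. Two observations take their place.

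\smallskip

(a) Suppose that a loop cocycle is the coboundary of an element $g$ with coefficients in an algebraic closure of $F_n$. The ``monomials'' in the double coset of $g$ under the first congruence subgroup form a principal homogeneous space under a unipotent group. One of them is therefore Galois invariant, and it trivializes the cocycle over $R_n$. This proves acyclicity for all $n$ at once.

\smallskip

(b) For suitable $m$, the substitution $t_i\mapsto t_ix^m$ makes $\GG$ constant in the new variable $x$. A torsor which is trivial over Laurent series in $t_i$ then extends across $x=0$, and its fibres at $x=0$ and $x=1$ can be compared.

\smallskip

Beyond standard facts on descent and on the structure of algebraic groups and reductive group schemes, the proof of Theorem~\ref{main} uses one result: the 1984 theorem of Raghunathan and Ramanathan on constant groups over the affine line. As in \cite{CGP3}, the theorem of Fedorov and Panin enters only in passing to Theorem~\ref{main1}.

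Several ingredients are borrowed. The substitution in (b) is Stavrova's ``diagonal argument'' \cite[lemma~4.1]{St1}. In \cite{St2} she combines it with Theorem~\ref{main} to study isotropic groups, whereas here it serves to prove that theorem. The reordering of the variables in \S\ref{section_proof} comes from \cite[\S4]{CGP3}. Proposition~\ref{loop} is essentially contained in \cite[\S6]{GP} (see also \cite{CGP4}), and we include a proof. Double cosets under the first congruence subgroup are familiar in the theory of loop groups, see for instance \cite{V}. What appears to be new is their use in (a), and the use of (b) to avoid the punctured line.

\medskip

Section~\ref{section_cosets} contains the matrix computation. Section~\ref{section_cohomology} collects the cohomological tools and proves acyclicity. Theorem~\ref{main} is proved in section~\ref{section_proof}, and Theorem~\ref{main1} in section~\ref{section_applications}.

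\section{Double cosets}\label{section_cosets}

\subsection{Notation}\label{notation}
From now on we write $R,K,F$ for $R_n,K_n,F_n$. Let $\kb$ be an algebraic closure of $k$ and put
$$
\Rb=\bigcup k'[t_1^{\pm1/m},\dots,t_n^{\pm1/m}],\qquad
\Fb=\bigcup k'((t_1^{1/m}))\cdots((t_n^{1/m})),
$$
where $m\geq1$ and $k'\subset\kb$ runs over the finite Galois extensions of $k$ containing the $m$-th roots of unity. It is classical that $\Spec(\Rb)$ is the universal cover of $\Spec(R)$ (see \cite[\S2.3]{GP}), and that $\Fb=\Rb\otimes_RF$ is an algebraic closure of $F$ (Puiseux's theorem). Thus $\Rb/R$ and $\Fb/F$ have the same Galois group $\Gamma$. The ring $\Rb$ has trivial Picard group, and its units are the $ct^a$ with $c\in\kb^\times$ and $a\in\Q^n$.

Order $\Q^n$ lexicographically, starting from the last coordinate. The exponent of the lowest term is a $\Gamma$--invariant valuation on $\Fb$. Its valuation ring is $\cO=\kb\oplus\mm$, where $\mm$ is the maximal ideal, and $t^a\in\mm$ if and only if $a>0$.

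Let $\bG$ be a linear algebraic $k$--group whose identity component $\bG^\circ$ is reductive, and let $\bT$ be a maximal $k$--torus of $\bG$. Put
$$
G=\bG(\kb),\qquad J=\ker\bigl(\bG(\cO)\to G\bigr),\qquad \cM=G\cdot\bT(\Rb)\cdot G\ \subset\ \bG(\Rb).
$$
Then $\bG(\cO)=J\rtimes G$. We call the elements of $\cM$ {\it monomials}. Let $\Lambda\subset\bT(\Rb)$ be the group of points at which every character of $\bT_{\kb}$ takes a value of the form $t^a$. We have $\bT(\Rb)=\bT(\kb)\Lambda$ and $\bT(\Fb)=\bT(\cO)\Lambda$. In particular $\cM=G\Lambda G$.

\medskip

The first lemma is the Cartan decomposition, which for discrete valuations goes back to \cite{IM}. As our valuation has rank $n$ we give a proof. It uses a translation into the big cell, in the manner of Luna--Vust theory \cite{LV}.

\begin{lemma}\label{cartan}
$\bG(\Fb)=J\cM J$.
\end{lemma}

\begin{proof}
It suffices to show that every $g\in\bG(\Fb)$ lies in $\bG(\cO)\bT(\Fb)\bG(\cO)$. Since $G$ meets every component of $\bG_{\kb}$, we may assume that $\bG$ is connected. We work over $\kb$. Let $\bU^\pm$ be the unipotent radicals of two opposite Borel subgroups containing $\bT$. Let $V$ be an irreducible representation with regular highest weight $\chi$, and choose $e\in V$ and $\ell\in V^*$ of weights $\chi$ and $-\chi$ with $\ell(e)=1$.

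Let $\alpha$ be an entry of least valuation of the matrix of $g$ in a basis of $V$. Then $\alpha^{-1}g$ has entries in $\cO$ and nonzero reduction. Since $Ge$ spans $V$ and $G\ell$ spans $V^*$, we can replace $g$ by some $cgc'$ with $c,c'\in G$ so that $\ell(ge)\in\alpha\cO^\times$.

By the Bruhat decomposition, $g=u^-su^+$ with $u^\pm\in\bU^\pm(\Fb)$ and $s$ normalizing $\bT$. As $\ell(se)=\ell(ge)\neq0$ and $\chi$ is regular, we have $s\in\bT(\Fb)$, and $\chi(s)\in\alpha\cO^\times$. Hence
$$
u^-e=\chi(s)^{-1}ge\qquad\text{and}\qquad \ell\circ u^+=\chi(s)^{-1}\,\ell\circ g
$$
have coordinates in $\cO$. The orbit maps $\bU^-\to V$ of $e$ and $\bU^+\to V^*$ of $\ell$ are closed immersions, because the stabilizers are trivial and orbits of unipotent groups on affine varieties are closed. Thus $u^\pm\in\bU^\pm(\cO)$.
\end{proof}

\begin{proposition}\label{key}
Let $g\in\bG(\Fb)$ and $C=JgJ$. Then
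$$
U=\{u\in G\mid uC=C\}\qquad\text{and}\qquad U'=\{u'\in G\mid Cu'=C\}
$$
are closed unipotent subgroups of $G$. The set $C\cap\cM$ is nonempty, and $U\times U'$ acts simply transitively on it by left and right multiplication.
\end{proposition}

\begin{proof}
The statement is unaffected if $g$ is multiplied on either side by an element of $G$. By Lemma~\ref{cartan} we may therefore assume that $g=\lambda\in\Lambda$. Fix a closed embedding $\bG_{\kb}\subset\GL(V)$.

Any $y\in C\cap\cM$ can be written $y=\mu c$, where $c\in G$ and $\mu$ is $G$--conjugate to an element of $\Lambda$. We have
$$
\lambda=\sum_a t^ap_a,\qquad \mu=\sum_b t^bq_b,
$$
where $p_a,q_b\in\End_{\kb}(V)$ are the projections of two $\Q^n$--gradings of $V$. Choose $h,h'\in J$ with $h\lambda=\mu ch'$. Multiplying by $q_b$ on the left and by $p_a$ on the right, we get
\begin{equation}\label{blocks}
t^a\,q_b\,h\,p_a=t^b\,q_b\,ch'\,p_a\qquad\text{for all }a,b.
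\end{equation}

\smallskip

\noindent{\it The stabilizers.} Let $c\in U'$. Then \eqref{blocks} applies to $y=\lambda c$, with $q_b=p_b$. For $a\geq b$, divide it by $t^b$ and reduce modulo $\mm$. This gives
\begin{equation}\label{triangular}
p_a\,c\,p_a=p_a,\qquad p_b\,c\,p_a=0\quad\text{for }a>b.
\end{equation}
Conversely, if $c\in G$ satisfies \eqref{triangular}, then $\lambda c\lambda^{-1}=\sum t^{b-a}p_bcp_a$ lies in $J$, so that $Cc=J\lambda cJ=C$. Hence $U'$ is the intersection of $G$ with a group of block unitriangular matrices. The same argument applied to $C^{-1}=J\lambda^{-1}J$ deals with $U$.

\smallskip

\noindent{\it Freeness.} If $u\lambda u'=\lambda$ with $u\in U$ and $u'\in U'$, then $u^{-1}=\lambda u'\lambda^{-1}$ lies in $G\cap J=1$. So $u=u'=1$.

\smallskip

\noindent{\it Transitivity.} Let $y=\mu c\in C\cap\cM$ be arbitrary. For $a<b$, divide \eqref{blocks} by $t^a$ and reduce modulo $\mm$ to get $q_bp_a=0$. Therefore
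$$
\mu^{-1}\lambda=\sum_{a\geq b}t^{a-b}q_bp_a
$$
has entries in $\cO$. Its determinant is a unit since $h\lambda=\mu ch'$. So $\mu^{-1}\lambda\in\bG(\cO)$, and its reduction $u=\sum_aq_ap_a$ belongs to $G$. Now
$$
u\lambda=\sum_a t^aq_ap_a=\mu u\ \in\ \mu(\mu^{-1}\lambda)J=\lambda J.
$$
This shows that $u\in U$ and that $y=u\lambda u'$ with $u'=u^{-1}c$. Finally $\lambda u'=u^{-1}y\in C$, whence $Cu'=J\lambda u'J=C$ and $u'\in U'$.
\end{proof}

\section{Non-abelian cohomology}\label{section_cohomology}

\subsection{Terminology and twisting}\label{torsion}
Cohomology of rings is \'etale cohomology. Actions and cocycles of $\Gamma$ are continuous, the coefficients being discrete. For a smooth affine $R$--group $\GG$, the set $H^1(\Gamma,\GG(\Rb))$ classifies the $\GG$--torsors which become trivial over $\Rb$. A {\it maximal torus} of $\GG$ is a subtorus which is maximal in every geometric fibre.

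A $\GG$--torsor $E$ over $R$ defines torsion bijections
$$
\tau_E:H^1(A,{}^E\GG)\simlgr H^1(A,\GG),
$$
functorial in the $R$--algebra $A$, which send the trivial class to $[E_A]$ \cite[III.2.6]{Gi}. Corresponding torsors have isomorphic twisted groups. Hence $\tau_E$ matches toral classes with toral classes, and unramified classes with unramified classes. In particular, the conclusion of Theorem~\ref{main} holds for $\GG$ if and only if it holds for ${}^E\GG$.

\subsection{Averaging}
All the fixed points that we need are supplied by the following standard lemma.

\begin{lemma}\label{average}
{\rm (1)} Let $B$ be a $\Gamma$--group, $B_0$ a stable subgroup and $S$ a stable abelian normal subgroup. Assume that $B=SB_0$ and that $S/(S\cap B_0)$ is a $\Q$--vector space. Then $H^1(\Gamma,B_0)\to H^1(\Gamma,B)$ is surjective.

\smallskip

\noindent{\rm (2)} Let $\Gamma$ act by group automorphisms on the group $W$ of $\kb$--points of a unipotent algebraic group. Then every principal homogeneous $W$--set with a compatible action of $\Gamma$ has a fixed point.
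\end{lemma}

\begin{proof}
(1) Given a cocycle $z$ with values in $B$, let $\sigma\in\Gamma$ act on $B/B_0$ by $bB_0\mapsto z_\sigma\,{}^\sigma b\,B_0$. Under the identification $B/B_0=S/(S\cap B_0)$ this is an action by affine maps, and its orbits are finite. The barycentre $bB_0$ of an orbit is fixed. This means that $b^{-1}z_\sigma\,{}^\sigma b\in B_0$ for all $\sigma$.

\smallskip

\noindent(2) The derived series of $W$ is finite and $\Gamma$--stable. Its quotients are $\Q$--vector spaces, so they have trivial $H^1$. By d\'evissage $H^1(\Gamma,W)=1$.
\end{proof}

\subsection{Loop pairs}\label{pairs}
Let $(\bG,\bT)$ be as in \S\ref{notation}. We call {\it loop pair} the twist $(\GG,\TT)$ of $(\bG_R,\bT_R)$ by a cocycle
$$
\eta:\Gamma\to\Aut(\bG_{\kb},\bT_{\kb}).
$$
Thus $\GG(\Rb)=\bG(\Rb)$ and $\GG(\Fb)=\bG(\Fb)$, with the action ${}^\sigma g=\eta_\sigma(\sigma(g))$. This action preserves $G$, $J$ and $\bT(\Rb)$, and hence $\cM$. We write $\bN$ for the normalizer of $\bT$ in $\bG$. Its identity component is $\bT$, and its twist by $\eta$ is the normalizer $\NN$ of $\TT$ in $\GG$.

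\begin{proposition}\label{loop}
{\rm (1)} If $\GG$ is a reductive $R$--group with a maximal torus $\TT$, then $(\GG,\TT)$ is a loop pair.

\smallskip

\noindent{\rm (2)} Let $(\GG,\TT)$ be a loop pair. A $\GG$--torsor $E$ over $R$ is toral if and only if it is given by a cocycle with values in $\bN(\kb)$. In that case ${}^E\GG$ belongs to a loop pair.

\smallskip

\noindent{\rm (3)} For a loop pair, every class in $H^1(F,\GG)$ is given by a cocycle with values in $\bN(\kb)$.
\end{proposition}

\begin{proof}
For $A=\Rb$ or $A=\Fb$ the group $A^\times/\kb^\times$ is a $\Q$--vector space. Hence so is $\mathbf S(A)/\mathbf S(\kb)$ for every $\kb$--torus $\mathbf S$. We can thus use Lemma~\ref{average}(1) with $S=\mathbf S(A)$.

\smallskip

\noindent(1) Since $R$ is normal, $\TT$ splits over a finite \'etale cover \cite[X.5.16]{SGA3}, hence over $\Rb$. As $\mathrm{Pic}(\Rb)=0$, the pair $(\GG,\TT)$ is split over $\Rb$ \cite[XXII.2.2]{SGA3}. It is therefore the twist of a split pair $(\bG,\bT)$ over $k$ by a cocycle with values in $B=\Aut(\bG_{\Rb},\bT_{\Rb})$. The kernel of the action of $B$ on the root datum is $S=\bT_{ad}(\Rb)$, and every automorphism of the root datum comes from $B_0=\Aut(\bG_{\kb},\bT_{\kb})$ \cite[XXIV, \S\S1--2]{SGA3}. So $B=SB_0$, and the cocycle can be taken with values in $B_0$.

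\smallskip

\noindent(2) Twisting $(\GG,\TT)$ by a cocycle $z$ with values in $\bN(\kb)$ gives the loop pair defined by $\Int(z_\sigma)\circ\eta_\sigma$. In particular the torsor given by $z$ is toral.

Conversely, let $\TT'$ be a maximal torus of ${}^E\GG$. Each local section of $E$ identifies $\GG$ with ${}^E\GG$. Maximal tori are conjugate locally for the \'etale topology \cite[XII.1.7]{SGA3}, so the sections which carry $\TT$ to $\TT'$ form a reduction of $E$ to $\NN$. Now $\NN/\TT$ is finite \'etale, $\Rb$ is simply connected and $\mathrm{Pic}(\Rb)=0$. Hence this $\NN$--torsor is trivial over $\Rb$, and is given by a cocycle with values in $\bN(\Rb)=\bT(\Rb)\bN(\kb)$. Lemma~\ref{average}(1) moves the cocycle into $\bN(\kb)$.

\smallskip

\noindent(3) Over a field, every smooth affine group has a maximal torus \cite[XIV.1.1]{SGA3}. As in (2), the class therefore comes from a cocycle with values in $\bN(\Fb)=\bT(\Fb)\bN(\kb)$, and we conclude in the same way.
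\end{proof}

\subsection{Acyclicity}
We can now carry out step (a) of the introduction.

\begin{theorem}\label{acyclicity}
For a loop pair $(\GG,\TT)$, the map $H^1_{toral}(R,\GG)\to H^1(F,\GG)$ is bijective.
\end{theorem}

\begin{proof}
Surjectivity follows from parts (2) and (3) of Proposition~\ref{loop}. Toral twists of $\GG$ again belong to loop pairs, so for injectivity it is enough to show that the kernel is trivial. A class in the kernel is given by a cocycle $z$ with values in $G$ such that
$$
z_\sigma=g^{-1}\,{}^\sigma g\qquad\text{for some }g\in\bG(\Fb).
$$
Consider the action $\sigma*y={}^\sigma y\,z_\sigma^{-1}$ of $\Gamma$ on the set $\bG(\Fb)$. It fixes $g$, preserves $\cM$, and satisfies
$$
\sigma*(uyu')={}^\sigma u\cdot(\sigma*y)\cdot z_\sigma\,{}^\sigma u'\,z_\sigma^{-1}\qquad\text{for all }u,y,u'\in\bG(\Fb).
$$
Since $z_\sigma$ normalizes $J$, this action preserves $C=JgJ$. By the same formula, the groups $U$ and $U'$ of Proposition~\ref{key} are stable under $u\mapsto{}^\sigma u$ and $u'\mapsto z_\sigma\,{}^\sigma u'z_\sigma^{-1}$ respectively. Thus $C\cap\cM$ is a principal homogeneous set under $U\times U'$ with a compatible action of $\Gamma$. By Lemma~\ref{average}(2) it contains a fixed point $y$. Then $z_\sigma=y^{-1}\,{}^\sigma y$ with $y\in\bG(\Rb)$, so the class is trivial over $R$.
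\end{proof}

\subsection{Torsors over the affine line}
For step (b) we quote the following classical result.

\begin{theorem}[Raghunathan--Ramanathan \cite{RR}]\label{RR}
Let $L$ be a field of characteristic $0$ and $\bH$ a connected reductive $L$--group. Every $\bH$--torsor over $L[x]$ is obtained by base change from an $\bH$--torsor over $L$.
\end{theorem}

\begin{corollary}\label{line}
Let $\bH$ be a linear algebraic $L$--group with $\bH^\circ$ reductive. An $\bH$--torsor over $L[x^{\pm1}]$ which has a point over $L((x))$ is trivial.
\end{corollary}

\begin{proof}
Glue the torsor along $L((x))$ with the trivial torsor over $L[[x]]$ (formal patching, \cite[th.~5.5]{MB}). This extends it to a torsor $P$ over $L[x]$ with an $L$--point $p$ above $x=0$. Since the affine line is geometrically simply connected, the finite \'etale cover $P/\bH^\circ$ has a section through the image of $p$. The preimage of this section in $P$ is an $\bH^\circ$--torsor containing $p$. By Theorem~\ref{RR} it comes from its fibre at $0$, and so it is trivial.
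\end{proof}

\section{Proof of Theorem~\ref{main}}\label{section_proof}

\subsection{Reduction to loop pairs}\label{reduction}
In case (i) the group $\GG$ belongs to a loop pair by Proposition~\ref{loop}(1). In case (ii) we may assume by \S\ref{torsion} that $\GG=\bG_R$. By Mostow's theorem (\cite{Mo}, \cite[prop.~5.4.1]{Co}) we have $\bG=\bU\rtimes\bH$ over $k$, where $\bU$ is the unipotent radical and $\bH^\circ$ is reductive. For every $k$--algebra $A$ the projection induces a bijection
$$
H^1(A,\bG)\simlgr H^1(A,\bH).
$$
Indeed, this map has a section, and its fibre through $[E]$ is a quotient of $H^1(A,{}^E\bU)$. The latter set is trivial, because ${}^E\bU$ is an iterated extension of vector bundles over an affine scheme.

Being functorial in $A$, these bijections match the unramified classes. They also match the toral classes, since after twisting both $\bH\to\bG$ and $\bG\to\bH$ carry maximal tori isomorphically onto maximal tori. We may therefore replace $\bG$ by $\bH$, and $\bH_R$ belongs to a loop pair with $\eta=1$.

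\medskip

For the rest of this section $(\GG,\TT)$ is a loop pair. The next lemma is Stavrova's diagonal argument \cite[lemma~4.1]{St1}.

\begin{lemma}\label{diagonal}
There is an integer $m\geq1$ with the following property. For $1\leq i\leq n$, let $f_i:R\to R[x^{\pm1}]$ be the $k$--algebra map which sends $t_i$ to $t_ix^m$ and fixes the other variables. Then the base change of $\GG$ along $f_i$ is isomorphic to its base change along the inclusion $R\subset R[x^{\pm1}]$.
\end{lemma}

\begin{proof}
Choose $R'=k'[t_1^{\pm1/m},\dots,t_n^{\pm1/m}]$ as in \S\ref{notation} such that $\eta$ comes from a cocycle $\Gal(R'/R)\to\Aut(\bG_{k'})$. The inclusion and $f_i$ both extend to $\Gal(R'/R)$--equivariant $k'$--algebra maps $R'\to R'[x^{\pm1}]$, the second one by $t_i^{1/m}\mapsto t_i^{1/m}x$. Neither map changes the values of $\eta$, which are defined over $k'$. Hence both base changes are the twist of $\bG$ by $\eta$ along the Galois extension $R'[x^{\pm1}]/R[x^{\pm1}]$.
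\end{proof}

\begin{proposition}\label{kernel}
An unramified class $\gamma\in H^1(K,\GG)$ which is trivial over $F$ is trivial.
\end{proposition}

\begin{proof}
For $0\leq i\leq n$ consider the extension
$$
L_i=k(t_{i+1},\dots,t_n)((t_1))\cdots((t_i))
$$
of $K$. Since $L_n=F$ and $L_0=K$, it suffices to prove that $\gamma_{L_i}=1$ implies $\gamma_{L_{i-1}}=1$. Fix $i\geq1$ with $\gamma_{L_i}=1$, and put
$$
L=L_{i-1},\qquad D=k(t_j:j\neq i)[t_i^{\pm1}].
$$

The class $\gamma$ is the generic fibre of a torsor $E$ over $D$. Indeed, it extends to the complement of finitely many closed points of the Dedekind scheme $\Spec(D)$. As $D$ is a localization of $R$ and $\gamma$ is unramified, it also extends to a neighbourhood of each missing point. Shrink this neighbourhood until it contains no other missing point and the two extensions are isomorphic away from the point, and glue.

Write $L_i=M((t_i))$, where $M=k(t_{i+1},\dots,t_n)((t_1))\cdots((t_{i-1}))$. The field $L$ contains $M$ and $t_i$. With $m$ as in Lemma~\ref{diagonal}, we thus have a homomorphism
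$$
\theta:L_i\longrightarrow L((x)),\qquad \sum_jc_jt_i^j\longmapsto\sum_j(c_jt_i^j)\,x^{mj}\qquad(c_j\in M).
$$
It restricts to a map $\theta_D:D\to L[x^{\pm1}]$ which extends $f_i$. Let $E'$ be the base change of $E$ along $\theta_D$. By Lemma~\ref{diagonal}, $E'$ is a torsor over $L[x^{\pm1}]$ under the $L$--group $\GG\times_RL$. It has a point over $L((x))$, because $E$ has one over $L_i$. By Corollary~\ref{line} it is trivial. But $\theta_D$ followed by evaluation at $x=1$ is the inclusion $D\subset L$, so the fibre of $E'$ at $x=1$ is $E_L$. Hence $\gamma_L=1$.
\end{proof}

\subsection{End of the proof}
Consider the maps
$$
H^1_{toral}(R,\GG)\stackrel{\phi}{\longrightarrow}H^1(K,\GG)_{R-unr}\stackrel{\psi}{\longrightarrow}H^1(F,\GG).
$$
Their composite is bijective by Theorem~\ref{acyclicity}, so we only have to show that $\phi$ is onto. Given an unramified class $\gamma$, choose a toral torsor $E$ with $[E_F]=\gamma_F$. The class $\tau_E^{-1}(\gamma)\in H^1(K,{}^E\GG)$ is unramified and trivial over $F$. Since ${}^E\GG$ belongs to a loop pair, Proposition~\ref{kernel} shows that this class is trivial. Thus $\gamma=\phi([E])$. \qed

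\section{Applications}\label{section_applications}

\subsection{The decomposition of $H^1(R,\GG)$}
Here we follow \cite[\S5.1]{CGP3}. The theorem of Fedorov and Panin \cite{FP} states that, over a regular local ring containing an infinite field, a generically trivial torsor under a reductive group scheme is trivial.

\begin{theorem}\label{decomposition}
Let $\GG$ be as in Theorem~\ref{main}, or a twist of such a group by a torsor under it. Then the maps $\tau_E$ induce a bijection
$$
\bigsqcup_{[E]\in H^1_{toral}(R,\GG)}H^1_{Zar}(R,{}^E\GG)\ \simlgr\ H^1(R,\GG).
$$
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and \S\ref{torsion}, each fibre of $H^1(R,\GG)\to H^1(K,\GG)_{R-unr}$ contains exactly one toral class $[E]$. The set $\tau_E\bigl(H^1_{Zar}(R,{}^E\GG)\bigr)$ consists of the torsors which are Zariski locally isomorphic to $E$, and it lies in that fibre. It remains to show that two torsors $E,E'$ which are isomorphic over $K$ are isomorphic over every local ring $A$ of $R$.

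By \S\ref{torsion} and \S\ref{reduction} we may assume that $\GG$ belongs to a loop pair. Then $\HH={}^E\GG$ is an extension of a finite \'etale group by a reductive group $\HH^\circ$, and $P=\mathrm{Isom}(E,E')$ is an $\HH$--torsor with a $K$--point. Since $A$ is normal, the image of this point in the finite $R$--scheme $P/\HH^\circ$ extends to an $A$--point. The fibre of $P$ above that point is a generically trivial $\HH^\circ$--torsor over $A$. By \cite{FP} it is trivial, so $P(A)\neq\emptyset$.
\end{proof}

\subsection{Arbitrary reductive groups}
The statement of Theorem~\ref{main1} does not require $\GG$ to have a maximal torus. The following proposition reduces it to Theorem~\ref{decomposition}. The passage to the quasi-split form is as in \cite[\S4]{St2}.

\begin{proposition}
Every reductive $R$--group $\GG$ has a toral torsor, and so is a twist of a group of kind {\rm (i)}. Consequently the conclusions of Theorems~\ref{main1} and~\ref{main} hold for $\GG$.
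\end{proposition}

\begin{proof}
The adjoint group $\GG_{ad}$ is an inner twist of a quasi-split group \cite[XXIV, \S3]{SGA3}, which has a maximal torus. By Theorem~\ref{main} and \S\ref{torsion}, there is a toral $\GG_{ad}$--torsor $P$ which is trivial over $F$. Let $\mathfrak Z$ be the kernel of the simply connected cover $\GG_{sc}\to\GG_{ad}$. The obstruction to lifting $P$ to $\GG_{sc}$ lies in the kernel of $H^2(R,\mathfrak Z)\to H^2(F,\mathfrak Z)$.

The finite \'etale group $\mathfrak Z$ is constant over $\Rb$. By the K\"unneth formula, the cohomology ring of a $\kb$--torus with coefficients in $\Z/d\Z$ is generated in degree one, and classes of degree one vanish on the universal cover. Hence $H^j(\Rb,\mathfrak Z)=0$ for $j>0$, and the Hochschild--Serre spectral sequence gives
$$
H^2(R,\mathfrak Z)=H^2\bigl(\Gamma,\mathfrak Z(\Rb)\bigr)=H^2(F,\mathfrak Z).
$$
So $P$ lifts to $\GG_{sc}$, and therefore to a $\GG$--torsor $E$. The adjoint group of ${}^E\GG$ is ${}^P\GG_{ad}$. It has a maximal torus, whose preimage is a maximal torus of ${}^E\GG$ \cite[XII.4.7]{SGA3}.
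\end{proof}

\end{document}
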